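\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\sC{\mathscr{C}}
\newcommand\sK{\mathscr{K}}
\newcommand\sS{\mathscr{S}}
\newcommand\sU{\mathscr{U}}
\newcommand\sV{\mathscr{V}}
\newcommand\Alg{\mathbf{Alg}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Fix{\mathbf{Fix}}
\newcommand\Pres{\mathbf{Pres}_\infty}
\newcommand\SMP{\mathbf{SymMon}_\infty^{\mathbf{Pres}}}
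\newcommand\Catoo{\mathbf{Cat}_{(\infty,\infty)}}
\newcommand\cat{\mathrm{cat}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}

\title{A short proof that $(\infty,\infty)$-categories form the initial
presentable fixed point of enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goldthorpe's theorem that $(\infty,\infty)$-categories with inductive equivalences form the initial presentably symmetric monoidal fixed point, and indeed the initial algebra, of Gepner--Haugseng enrichment.
The fixed point property is checked one hom-object at a time.
Initiality follows by exchanging two equalisers of spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Between two objects of an $(\infty,n+1)$-category there is an $(\infty,n)$-category of morphisms.
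The theory of Gepner and Haugseng \cite{GH} turns this description into a definition.
It assigns to a symmetric monoidal $\infty$-category $\sV$ a symmetric monoidal $\infty$-category $\sV\Cat$ of $\sV$-enriched categories, and iterating it from spaces gives the sequence
\[
    \Cat_{(\infty,0)} \subseteq \Cat_{(\infty,1)} \subseteq \Cat_{(\infty,2)} \subseteq \cdots.
\]
The right adjoints $\kappa$ of these inclusions discard the non-invertible morphisms of top dimension.
The limit $\Catoo$ along the functors $\kappa$ is the $\infty$-category of $(\infty,\infty)$-categories with inductive equivalences.

A further enrichment should leave this limit unchanged, and one may hope that it is universal with this property; for a strict counterpart, see Cheng and Leinster \cite{CL}.
This is the main theorem of Goldthorpe's paper \cite{Gol}.\footnote{The abstract of \cite{Gol} also announces a terminality statement for coinductive equivalences. In the current arXiv version that statement is not part of the main theorem and is not proved. We do not address it.}

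\begin{maintheorem}[Goldthorpe]\label{thm:A}
    With its cartesian product, $\Catoo$ is presentably symmetric monoidal, and there is a canonical symmetric monoidal equivalence $\Catoo\simeq(\Catoo)\Cat$.
    This makes $\Catoo$ initial among presentably symmetric monoidal $\infty$-categories $\sV$ equipped with a symmetric monoidal equivalence $\sV\simeq\sV\Cat$.
    It is even initial among those equipped with an arbitrary cocontinuous symmetric monoidal functor $\sV\Cat\to\sV$.
\end{maintheorem}

Our aim is to prove this directly.
As in \cite{Gol}, there are two things to show.
One is that enrichment preserves the colimit of the sequence above.
The other is Ad\'amek's theorem \cite{Ada} for $\infty$-categories:

\begin{maintheorem}\label{thm:B}
    Let $F$ be an endofunctor of an $\infty$-category $\sK$ with an initial object $\emptyset$.
    Assume that the sequence $\emptyset\to F\emptyset\to F^2\emptyset\to\cdots$ has a colimit $I$ whose comparison map $f:I\to FI$ is invertible.
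    Then $f^{-1}$ makes $I$ an initial $F$-algebra.
\end{maintheorem}

Goldthorpe obtains Theorem~\ref{thm:B} by introducing an $\infty$-category of lax algebras, computing its colimits by simplicial lifting arguments, and iterating a pushout construction in it.
An earlier treatment by Gepner, Haugseng and Kock \cite[\S4]{GHK} goes through coalgebras, twisting morphisms and a form of bar--cobar duality.
We need no auxiliary category.
The space of homomorphisms out of $I$ is an equaliser of equalisers, and when these are taken in the opposite order the inner ones are contractible.
The idea behind this exchange comes from Ahrens, Capriotti and Spadotti \cite[\S4]{ACS}, who use it to construct terminal coalgebras of polynomial functors in homotopy type theory.
Applied to mapping spaces, it works for every endofunctor.

For the colimit, \cite{Gol} proves that enrichment commutes with certain limits of monoidal $\infty$-categories, and then passes between a tower and its adjoint sequence.
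We form no limits of monoidal $\infty$-categories, and we enrich only one adjunction at a time.
The point is that the successive cores of an enriched category all have the same objects, so their colimit is computed on hom-objects.
This is enough to verify a standard convergence criterion, which is modelled on Lurie's treatment of Postnikov towers \cite[\S5.5.6]{HTT} and was recently worked out by Ozornova, Rovelli and Walde \cite[\S1]{ORW}; we include its proof.
The strategy of checking a colimit of embeddings by a local condition goes back to domain theory \cite{SP}.

The longer arguments of \cite{Gol} also yield free algebras, transfinite constructions and other limits, none of which is needed for Theorem~\ref{thm:A}.
We use no result of that paper.

\subsection{Organisation of paper}

Section~\ref{sec:alg} proves Theorem~\ref{thm:B}.
Section~\ref{ssec:emb} gives the convergence criterion, Section~\ref{ssec:enr} shows that enrichment preserves it, and Section~\ref{ssec:main} deduces Theorem~\ref{thm:A}.

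\subsection{Notation and terminology}

An $\infty$-category means an $(\infty,1)$-category, $\sS$ is the $\infty$-category of spaces, and $\Eq$ denotes a homotopy equaliser.
Mapping spaces are written $\Hom$ and are taken in a sufficiently large universe.
A \emph{sequence} is a diagram indexed by the poset $\N$, and a \emph{tower} is one indexed by its opposite.
As an $\infty$-category, $\N$ is free on the graph $0\to1\to2\to\cdots$, so we may equally index by this graph.
For a sequence or tower $X$, we write $X^+$ for its shift, with $X^+_n=X_{n+1}$.

We write $\Pres$ for presentable $\infty$-categories and cocontinuous functors.
Its commutative algebras, the presentably symmetric monoidal $\infty$-categories, form $\SMP$.
We use three standard facts.
\begin{enumerate}[label=(P\arabic*)]
    \item\label{P1} $\Pres$ has small colimits. A cocone in it is a colimit precisely when the cone of right adjoints is a limit of $\infty$-categories \cite[Corollary 5.5.3.4, Theorem 5.5.3.18]{HTT}.
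    \item\label{P2} The limit of a tower of $\infty$-categories consists of the cartesian sections of the associated cartesian fibration over $\N$ \cite[Corollary 3.3.3.2]{HTT}.
    \item\label{P3} The initial object of $\SMP$ is $\sS$, and the forgetful functor $\SMP\to\Pres$ creates colimits of sequences \cite[Corollaries 3.2.1.9 and 3.2.3.2, \S4.8.1]{HA}.
\end{enumerate}

\section{Initial algebras of an endofunctor}\label{sec:alg}

Throughout this section, $F$ is an endofunctor of an $\infty$-category $\sK$.

\subsection{Algebras and equalisers}

\begin{definition}
    The $\infty$-category $\sK(F)$ of \emph{$F$-algebras} is the pullback of $\sK^{\Delta[1]}\to\sK\times\sK$ along $(F,\id)$.
    Its objects are pairs $(A,\alpha:FA\to A)$.
    Those with $\alpha$ invertible span the full subcategory $\Fix(F)$ of \emph{fixed points}.
\end{definition}

Mapping spaces in a pullback are pullbacks of mapping spaces, which gives
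\begin{equation}\label{eq:hom}
    \Hom_{\sK(F)}\big((B,\beta),(A,\alpha)\big)\simeq\Eq\big(\Hom(B,A)\rightrightarrows\Hom(FB,A)\big),
\end{equation}
where the two maps are $g\mapsto g\circ\beta$ and $g\mapsto\alpha\circ Fg$; see \cite[Proposition II.1.5]{NS}.

We also need the usual formula for the limit of a diagram of spaces $D$ indexed by a directed graph:
\begin{equation}\label{eq:graph}
    \varprojlim D\simeq\Eq\Big(\prod_{v}D_v\rightrightarrows\prod_{e:v\to w}D_w\Big).
\end{equation}
The two maps have $e$-components $x\mapsto x_w$ and $x\mapsto D_e(x_v)$.
This formula records that a graph is built from its vertices by attaching its edges.
It is natural in $D$ and compatible with restriction to subgraphs.

\subsection{Ad\'amek's theorem}

Let $X$ be the sequence with $X_n=F^n\emptyset$ whose $n$th arrow is obtained by applying $F^n$ to $\emptyset\to F\emptyset$, so that $FX=X^+$.
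Let $i:X\to I$ be a colimit cocone.
Its restriction $i^+:X^+\to I$ is also a colimit cocone, and the \emph{comparison map} $f:I\to FI$ is defined by an equivalence of cocones $f\circ i^+\simeq Fi$.
Thus $f$ is invertible precisely when $F$ preserves this colimit.

A homomorphism from $I$ to $(A,\alpha)$ amounts to maps $g_n:X_n\to A$ satisfying two systems of equations, namely $g_{n+1}|_{X_n}\simeq g_n$ and $g_{n+1}\simeq\alpha\circ Fg_n$.
The proof consists in solving the second system first.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
    Fix an algebra $(A,\alpha)$.
    Let $M$ be the tower of spaces $M_n=\Hom(X_n,A)$, with restriction maps $p:M_{n+1}\to M_n$.
    The natural transformation
    \[
        \Hom(-,A)\to\Hom(F(-),A),\qquad g\mapsto\alpha\circ Fg,
    \]
    evaluated on $X$, is a map of towers $q:M\to M^+$.

    The colimit cocones $i$ and $Fi$ identify $\Hom(I,A)$ with $\varprojlim M$, and $\Hom(FI,A)$ with $\varprojlim M^+$.
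    By naturality, $g\mapsto\alpha\circ Fg$ becomes $\varprojlim q$.
    Since $f^{-1}\circ Fi\simeq i^+$, the map $g\mapsto g\circ f^{-1}$ becomes the restriction $d:\varprojlim M\to\varprojlim M^+$ that drops the zeroth term.
    By \eqref{eq:hom}, the space $H$ of homomorphisms $(I,f^{-1})\to(A,\alpha)$ is therefore the equaliser of $d$ and $\varprojlim q$.

    Expand $\varprojlim M$ and $\varprojlim M^+$ by \eqref{eq:graph}, as the equalisers of the rows of
    \[
    \begin{tikzcd}[sep=large]
        \prod_{n\geq0}M_n
            \ar[r, shift left, "\id"]\ar[r, shift right, "p"']
            \ar[d, shift right, "d"']\ar[d, shift left, "q"]
        & \prod_{n\geq0}M_n
            \ar[d, shift right, "d"']\ar[d, shift left, "q"] \\
        \prod_{n\geq1}M_n
            \ar[r, shift left, "\id"]\ar[r, shift right, "p"']
        & \prod_{n\geq1}M_n.
    \end{tikzcd}
    \]
    By the naturality of \eqref{eq:graph}, each of $d$ and $q$ is a morphism from the upper parallel pair to the lower one.
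    Two such morphisms are exactly a diagram on the product of two parallel pairs, with no further coherence required, and $H$ is the limit of this diagram.

    Now take the equalisers of the columns first.
    By \eqref{eq:graph} again, each of them is the limit of the \emph{sequence}
    \[
        M_0\xrightarrow{q}M_1\xrightarrow{q}M_2\xrightarrow{q}\cdots.
    \]
    As $0$ is initial in $\N$, this limit is $M_0=\Hom(\emptyset,A)\simeq *$.
    Hence $H\simeq\Eq(*\rightrightarrows *)\simeq *$.
\end{proof}

\section{Higher categories by enrichment}\label{sec:cat}

It remains to verify the hypothesis of Theorem~\ref{thm:B} for enrichment.
We do so for any sequence of fully faithful functors.

\subsection{Colimits of embeddings}\label{ssec:emb}

Call a morphism of $\Pres$ or $\SMP$ an \emph{embedding} if it is fully faithful.
Fully faithful functors are monomorphisms, so a cocone whose legs are embeddings may be identified with the cocone of inclusions of their essential images.

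\begin{definition}
    A \emph{filtration} of $\sC\in\Pres$ is a chain of embeddings $\sC_0\subseteq\sC_1\subseteq\dots\subseteq\sC$.
    Write $\kappa_n:\sC\to\sC_n$ for the right adjoint of the inclusion.
    A morphism of $\sC$ is an \emph{$n$-equivalence} if $\kappa_n$ inverts it; it is then an $m$-equivalence for all $m\leq n$.
    A \emph{core sequence} is a sequence $x_0\to x_1\to\cdots$ in which $x_n\in\sC_n$ and $x_n\to x_{n+1}$ is an $n$-equivalence for every $n$.
\end{definition}

\begin{lemma}\label{lem:criterion}
    A cocone $(\sC_n\to\sC)_n$ on a sequence of embeddings is a colimit in $\Pres$ if and only if it is a filtration with the following properties.
    \begin{enumerate}[label={\upshape(\alph*)}]
        \item\label{it:a} A morphism that is an $n$-equivalence for every $n$ is an equivalence.
        \item\label{it:b} For every core sequence $x_\bullet$ and every $n$, the map $x_n\to\varinjlim x_\bullet$ is an $n$-equivalence.
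    \end{enumerate}
    In this case $\varinjlim_n\kappa_nx\to x$ is an equivalence for all $x\in\sC$.
\end{lemma}
\begin{proof}
    We first show that the legs of a colimit cocone are embeddings.
    After dropping finitely many terms, it suffices to treat $\sC_0\to\sC$, which by \ref{P1} is left adjoint to the projection $\varprojlim\sC_n\to\sC_0$.
    As the transition functors are fully faithful, any $x\in\sC_0$ defines an object $(x,x,\dots)$ of this limit.
    Its space of maps to another object $y_\bullet$ is $\varprojlim_n\Hom(x,y_n)\simeq\Hom(x,y_0)$, because this tower consists of equivalences.
    So the left adjoint sends $x$ to $(x,x,\dots)$, and the unit is invertible.

    Now take any filtration.
    The tower of right adjoints classifies the fibration
    \[
        \{(x,n)\in\sC\times\N : x\in\sC_n\}\to\N,
    \]
    whose cartesian sections are the core sequences.
    By \ref{P1} and \ref{P2}, the filtration is a colimit precisely when the functor $R:x\mapsto(\kappa_0x\to\kappa_1x\to\cdots)$ from $\sC$ to core sequences is an equivalence.
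    For a core sequence $y_\bullet$ we have $\Hom(y_m,\kappa_nx)\simeq\Hom(y_m,x)$ whenever $m\leq n$, so maps $y_\bullet\to Rx$ are the same as cocones $y_\bullet\to x$.
    Thus $\varinjlim$ is left adjoint to $R$.
    Condition \ref{it:a} says that $R$ is conservative, and \ref{it:b} says that the unit is invertible.
    By a triangle identity, both hold if and only if $R$ is an equivalence.
    The last assertion is the invertibility of the counit.
\end{proof}

\subsection{Enrichment along embeddings}\label{ssec:enr}

We recall what we need of the construction in \cite{GH}, for $\sV\in\SMP$.
\begin{enumerate}[label=(E\arabic*)]
    \item\label{E1}
        The \emph{categorical algebras} in $\sV$ form a cartesian fibration $\Ob:\Alg_\cat(\sV)\to\sS$.
        Its fibre $\Alg_S(\sV)$ over a space $S$ consists of the algebras in $\sV$ for a nonsymmetric $\infty$-operad with colours $S\times S$, and the value of an algebra $\cC$ at $(x,y)$ is the hom-object $\cC(x,y)$.
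        As for any operad, equivalences in $\Alg_S(\sV)$ are detected on these values, and colimits of sequences exist and are computed on them \cite[\S\S4.2, 4.3, A.5]{GH}.
    \item\label{E2}
        The right adjoint $\kappa$ of a morphism $j:\sU\to\sV$ of $\SMP$ is lax monoidal, and postcomposition gives an adjunction $j_*:\Alg_\cat(\sU)\rightleftarrows\Alg_\cat(\sV):\kappa_*$.
        The functors, unit and counit fix the spaces of objects, and on hom-objects they are those of $j\dashv\kappa$ \cite[\S\S4.3, A.5]{GH}.
    \item\label{E3}
        Let $E^k$ be the categorical algebra with objects $\{0,\dots,k\}$ that is constant at the tensor unit.
        Each $j_*$ preserves the map $E^1\to E^0$.
        The objects local for this map are called \emph{complete}, and they form the reflective subcategory $\sV\Cat\subseteq\Alg_\cat(\sV)$.
        The assignment $\sV\mapsto\sV\Cat$ is an endofunctor of $\SMP$, which sends $j$ to $j_*$ followed by the reflection \cite[Theorem 5.6.6, \S5.7]{GH}.
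\end{enumerate}

For an embedding, the reflection is not needed.

\begin{lemma}\label{lem:emb}
    Let $j:\sU\to\sV$ be an embedding in $\SMP$, with right adjoint $\kappa$.
    A categorical algebra $\cC$ in $\sV$ is complete if and only if $\kappa_*\cC$ is.
    The induced functor $\sU\Cat\to\sV\Cat$ is the restriction of $j_*$, and it is an embedding with right adjoint $\kappa_*$.
\end{lemma}
\begin{proof}
    The first claim holds by adjunction, since $j_*$ preserves $E^1\to E^0$.
    The unit $\cD\to\kappa_*j_*\cD$ is invertible on objects and on hom-objects, hence invertible.
    So $j_*$ is fully faithful, and by the first claim it preserves complete objects.
    The adjunction therefore restricts to complete objects.
\end{proof}

\begin{proposition}\label{prop:colim}
    The endofunctor $(-)\Cat$ of $\SMP$ preserves colimits of sequences of embeddings.
\end{proposition}
\begin{proof}
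    Let $\sV$ be the colimit of a sequence of embeddings $\sV_0\to\sV_1\to\cdots$.
    By \ref{P3} and Lemma~\ref{lem:criterion}, the $\sV_n$ form a filtration of $\sV$ satisfying \ref{it:a} and \ref{it:b}.
    By Lemma~\ref{lem:emb}, the $\sV_n\Cat$ form a filtration of $\sV\Cat$ with right adjoints $(\kappa_n)_*$.
    It suffices to show that this filtration inherits \ref{it:a} and \ref{it:b}.

    A morphism of $\sV\Cat$ is an $n$-equivalence precisely when it is an equivalence on spaces of objects and an $n$-equivalence on each hom-object.
    So \ref{it:a} for $\sV$ gives \ref{it:a} for $\sV\Cat$.

    For \ref{it:b}, let $\cC_\bullet$ be a core sequence in $\sV\Cat$.
    Its maps are equivalences on objects, so we may assume that it lies in a single fibre $\Alg_S(\sV)$.
    Let $\cC$ be its colimit in this fibre.
    For $x,y\in S$, the sequence $\cC_\bullet(x,y)$ is a core sequence in $\sV$ with colimit $\cC(x,y)$.
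    By \ref{it:b} for $\sV$, the map $\cC_n\to(\kappa_n)_*\cC$ is therefore an equivalence for every $n$.
    Taking $n=0$, Lemma~\ref{lem:emb} shows that $\cC$ is complete.

    It remains to see that $\cC$ is also the colimit in $\sV\Cat$.
    For any $\cD$, the map $\Hom(\cC,\cD)\to\varprojlim_n\Hom(\cC_n,\cD)$ lies over $\Hom(S,\Ob\cD)$.
    Since $\Ob$ is a cartesian fibration, its fibre over $u:S\to\Ob\cD$ is
    \[
        \Hom_{\Alg_S(\sV)}(\cC,u^*\cD)\to\varprojlim_n\Hom_{\Alg_S(\sV)}(\cC_n,u^*\cD),
    \]
    which is an equivalence by the choice of $\cC$.
\end{proof}

\subsection{The universal property of \texorpdfstring{$(\infty,\infty)$}{(oo,oo)}-categories}\label{ssec:main}

The tensor product of enriched categories multiplies the spaces of objects, tensors the hom-objects, and reflects.
In particular, $\sV\Cat$ is cartesian monoidal whenever $\sV$ is.
Moreover, $\sS\Cat$ is the usual $\infty$-category of $\infty$-categories \cite[Theorem 4.4.7, \S5.4]{GH}.
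The inclusion of spaces into it preserves colimits and finite products, so it is the unique morphism $\sS\to\sS\Cat$ in $\SMP$.

\begin{definition}
    Set $\Cat_{(\infty,0)}=\sS$ and $\Cat_{(\infty,n+1)}=(\Cat_{(\infty,n)})\Cat$.
    Repeatedly enriching the inclusion $\sS\to\sS\Cat$ gives a sequence
    \begin{equation}\label{eq:chain}
        \Cat_{(\infty,0)}\to\Cat_{(\infty,1)}\to\Cat_{(\infty,2)}\to\cdots
    \end{equation}
    in $\SMP$, and $\Catoo$ is the limit of its tower of right adjoints.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
    Take $\sK=\SMP$ and $F=(-)\Cat$.
    By \ref{P3}, the sequence \eqref{eq:chain} is $\emptyset\to F\emptyset\to F^2\emptyset\to\cdots$.
    By \ref{P1} and \ref{P3}, it has a colimit $I$ whose underlying $\infty$-category is $\Catoo$.
    Its first map is an embedding, so all of its maps are, by Lemma~\ref{lem:emb}.
    Proposition~\ref{prop:colim} shows that the comparison map $f:I\to I\Cat$ is an equivalence in $\SMP$.
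    By Theorem~\ref{thm:B}, $(I,f^{-1})$ is initial in $\sK(F)$, and hence in the full subcategory $\Fix(F)$.

    Finally, we check that the tensor product of $I$ is the cartesian one.
    The maps in \eqref{eq:chain} preserve finite products, being symmetric monoidal for cartesian structures.
    So does each inclusion $\Cat_{(\infty,n)}\subseteq I$, because the functors $\kappa_m$ with $m\geq n$ preserve products and are jointly conservative.
    Hence the unit of $I$ is terminal, and the resulting natural map $x\otimes y\to x\times y$ is invertible for $x,y\in\Cat_{(\infty,n)}$.
    For general $x$ and $y$, the last assertion of Lemma~\ref{lem:criterion} identifies this map with the composite
    \[
        x\otimes y
        \simeq\varinjlim_n(\kappa_nx\otimes\kappa_ny)
        \simeq\varinjlim_n(\kappa_nx\times\kappa_ny)
        \simeq\varinjlim_n\kappa_n(x\times y)
        \simeq x\times y.\qedhere
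    \]
\end{proof}

\begin{remark}
    By construction, the restriction of $f$ to $\Cat_{(\infty,n+1)}$ is obtained by enriching the inclusion $\Cat_{(\infty,n)}\subseteq\Catoo$.
    Passing to right adjoints gives $\kappa_{n+1}\circ f^{-1}\simeq(\kappa_n)_*$.
    So $f^{-1}$ is the expected identification: it sends a category enriched in $\Catoo$ to the $(\infty,\infty)$-category whose $(n+1)$-core is obtained by taking the $n$-core of each hom-object.
\end{remark}

\end{document}
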